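\documentclass[10pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\toG}{\xrightarrow{\Gamma}}
\newcommand{\fh}{\overline f_{\rm hom}}
\newcommand{\Wh}{\overline W_{\rm hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Multiscale nonconvex relaxation without continuity\\ and application to thin films}
\author{Claude}
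\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The reiterated homogenization formula is proved for nonconvex integral functionals whose density has standard growth, is periodic at the scales $\e,\dots,\e^n$, and is merely Borel measurable. For almost every shift of the periodic patterns, the formula holds along $\e=1/h$, and also as $\e\to0$ outside a thin set. It holds for the whole family under a logarithmic condition on an $L^2$ modulus of continuity, and a Kakeya type construction shows that this condition is optimal. At a prescribed shift we give a sufficient condition which is also necessary for two-component mixtures. The convergence results extend to thin films.

\vspace{0.3cm}
\noindent {\bf MSC 2020:} 49J45, 35B27, 42B25, 74Q05, 74K35.
\end{abstract}

\section{Introduction}

\noindent Consider a composite body that occupies a bounded open set $\Om\subset\Rb^N$ and carries $n\ge1$ periodic patterns, of periods $\e,\e^2,\dots,\e^n$. A deformation $u:\Om\to\Rb^d$ has elastic energy
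\begin{equation}\label{energy}
\int_\Om f\Big(x,\tau_1+\frac x\e,\dots,\tau_n+\frac x{\e^n};\nabla u(x)\Big)\,dx .
\end{equation}
The \emph{shift} $\tau=(\tau_1,\dots,\tau_n)$ records the position of the patterns, and is customarily taken to be zero. One expects the $\Gamma$-limit of (\ref{energy}) to be obtained by homogenizing one scale at a time, starting from the finest. We ask how much regularity of $f$ this requires. Section \ref{sec2} answers the question for a fixed body, and Section \ref{sec3} treats thin films. For $\Gamma$-convergence we refer to \cite{DM,BD}.

For linear equations the iterated formula goes back to Bensoussan, Lions and Papanicolaou \cite{BLP}; see also Allaire and Briane \cite{AB}. Braides and Lukkassen \cite{BL} and Braides and Defranceschi \cite[Chapter 22]{BD} obtained it for nonlinear energies that are uniformly continuous in the slower variables. Fonseca and Zappale \cite{FZ} treated continuous convex integrands. Babadjian and Ba\'{\i}a \cite[Theorem 1.1]{BB} proved the formula for $n=2$ and nonconvex integrands $f(x,y_1,y_2;\xi)$ with $p$-growth that are
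\begin{itemize}
\item[-] measurable in $x$;
\item[-] jointly continuous in $(y_1,y_2,\xi)$.
\end{itemize}
They left open the case of integrands that are only measurable in some of the oscillating variables, and they pointed out that the natural regularity for (\ref{energy}) was unknown. In the convex case Barchiesi \cite{Bar} allowed integrands that are continuous on products of compact sets of almost full measure. Meunier and Van Schaftingen \cite{MV} studied monotone operators whose unfolded coefficients converge almost everywhere. More recent work concerns other aspects of the problem, such as Orlicz growth \cite{FNZ} or linear equations with infinitely many scales \cite{SXZ}.

Some restriction is unavoidable. The energy sees $f$ only on an $N$-dimensional graph in a space of dimension $(n+1)N$. Examples in \cite{Bar} show that the formula can fail for Borel integrands at $\tau=0$ along $\e=1/h$. This is the problem of admissible test functions, discussed in \cite[Section 5]{A} and \cite{ADF}. Averaging over a shift is a known device, as in stochastic two-scale convergence in the mean \cite{BMW} and in Zhikov's shift method \cite{Zh}. For merely measurable data, however, it gives information only in the mean. Our results concern individual shifts.

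Set $\Mb:=\Rb^{d\times N}$, $\Tb:=\Rb^N/\Zb^N$, $Y:=\Tb^n$ and $\Phi_\e(x):=(x/\e,\dots,x/\e^n)\in Y$. Functions on $Y$ are identified with periodic functions on $\Rb^{nN}$. We fix $1<p<\infty$ and assume only that
\begin{itemize}
\item[$(H_1)$] $f:\Om\times Y\times\Mb\to\Rb$ is a Borel function;
\item[$(H_2)$] there is $\beta>0$ such that $\beta^{-1}|\xi|^p-\beta\le f(x,y;\xi)\le\beta(1+|\xi|^p)$ for all $(x,y,\xi)$.
\end{itemize}
Let $\F_\e^\tau(u)$ be the integral (\ref{energy}) if $u\in W^{1,p}(\Om;\Rb^d)$, and $+\infty$ elsewhere in $L^p(\Om;\Rb^d)$. Put $f^{[n]}:=f$. For $j=n,\dots,1$ and $y'\in\Tb^{j-1}$ define
\begin{equation}\label{cell}
f^{[j-1]}(x,y';\xi):=\lim_{T\to\infty}\inf\Big\{\frac1{T^N}\int_{(0,T)^N}f^{[j]}(x,y',z;\xi+\nabla\phi(z))\,dz:\ \phi\in W^{1,p}_0((0,T)^N;\Rb^d)\Big\}.
\end{equation}
The expected limit is
$$\F_{\rm hom}(u):=\int_\Om\fh(x;\nabla u)\,dx,\qquad \fh:=f^{[0]},$$
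again extended by $+\infty$. It does not depend on $\tau$.

The statement uses three notions. For a function $\psi$ on $\Mb$ we write $\|\psi\|_R:=\sup_{|\xi|\le R}|\psi(\xi)|$. First, given $\e_h\to0$ and $\tau\in Y$, we consider the following condition of Scorza-Dragoni type.
\begin{itemize}
\item[$(S)$] For every $\delta>0$ there is a compact set $K\subset\Om\times Y$ such that $f|_{K\times\Mb}$ is continuous and
$$\limsup_{h\to\infty}\big|\{x\in\Om:(x,\tau+\Phi_{\e_h}(x))\notin K\}\big|\le\delta .$$
\end{itemize}
Second, we measure regularity in the oscillating variables by
$$\omega_R(t):=\sup_{|v|\le t}\Big(\int_{\Om\times Y}\|f(x,y+v;\cdot)-f(x,y;\cdot)\|_R^2\,dx\,dy\Big)^{1/2}.$$
Third, suppose that $f$ is continuous in $\xi$. We call $f$ \emph{precisely represented} if $f(x,y;\cdot)=\psi$ whenever $\psi\in C(\Mb)$ satisfies $\lim_{r\to0}\fint_{B(y,r)}\|f(x,y';\cdot)-\psi\|_R\,dy'=0$ for all $R$. By Lebesgue's differentiation theorem, this can always be achieved by changing $f$ on a null set of points $(x,y)$.

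\begin{thm}\label{main}
Let $f$ satisfy $(H_1)$ and $(H_2)$.
\begin{itemize}
\item[(i)] If $(S)$ holds for $\{\e_h\}$ and $\tau$, then $\F_{\e_h}^\tau$ $\Gamma(L^p(\Om))$-converges to $\F_{\rm hom}$.
\item[(ii)] Let $\e_h\to0$ satisfy $\sup_t\#\{h:t\le1/\e_h\le t+1\}<\infty$, for instance $\e_h=1/h$. Then for a.e.\ $\tau\in Y$ the sequence $\F_{\e_h}^\tau$ $\Gamma(L^p(\Om))$-converges to $\F_{\rm hom}$.
\item[(iii)] For a.e.\ $\tau\in Y$ there is a set $B_\tau\subset(0,1)$ with $\int_{B_\tau}\e^{-2}d\e<\infty$ such that $\F_\e^\tau$ $\Gamma(L^p(\Om))$-converges to $\F_{\rm hom}$ as $\e\to0$, $\e\notin B_\tau$.
\item[(iv)] Suppose that $f$ is continuous in $\xi$ and precisely represented, and that
\begin{equation}\label{salem}
\int_0^{1/2}\frac{\omega_R(t)}{t\sqrt{\log(1/t)}}\,dt<\infty\qquad\text{for every }R>0 .
\end{equation}
Then for a.e.\ $\tau\in Y$ the whole family $\{\F_\e^\tau\}_{\e>0}$ $\Gamma(L^p(\Om))$-converges to $\F_{\rm hom}$. If $\omega_R(t)\le C_Rt^s$ for some $s>0$ and all $R$, the exceptional shifts form a set of Hausdorff dimension at most $nN-2s$, which is empty if $2s>nN$.
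\end{itemize}
\end{thm}

Condition $(S)$ holds for all sequences and all shifts under the hypotheses of \cite{BB} or \cite{Bar}. It also holds if $f$ is measurable in any one of $x,y_1,\dots,y_n$ and continuous in the remaining variables (Remark \ref{examples}). Thus (i) contains \cite[Theorem 1.1]{BB} and extends the class of \cite{Bar} to nonconvex energies. Parts (ii) and (iii) remove the continuity hypothesis entirely. To our knowledge, (ii) and (iv) are new even for $n=N=d=1$ and $f=c(x,y)\xi^2$.

It is natural to hope that the whole family converges for almost every shift under $(H_1)$ and $(H_2)$ alone. This is false, and (\ref{salem}) is the exact threshold.

\begin{thm}\label{sharp}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(0^+)=0$ and
\begin{equation}\label{div}
\int_0^{1/2}\frac{\omega(t)}{t\sqrt{\log(1/t)}}\,dt=\infty .
\end{equation}
In each of the following cases there is a precisely represented Borel integrand $f(x,y;\xi)=c(x,y)|\xi|^p$, $1\le c\le2$, with the stated properties.
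\begin{itemize}
\item[(a)] Let $\e_h\searrow0$ satisfy $1/\e_{h+1}-1/\e_h\to0$. Then $\omega_R(t)\le C_R(\omega(t)+t^{1/4})$, and there is no $\tau\in Y$ for which $\F^\tau_{\e_h}$ $\Gamma$-converges to $\F_{\rm hom}$.
\item[(b)] Let $n\ge2$. Then $c$ is independent of $x$, $\omega_R(t)\le C_R(\omega(t)+t^{1/4})$, and there is no $\tau\in Y$ for which the family $\{\F^\tau_\e\}_{\e>0}$ $\Gamma$-converges to $\F_{\rm hom}$.
\item[(c)] Let $\e_h\to0$ and let $Z\subset Y$ be a null set. Then $\F^\tau_{\e_h}$ fails to $\Gamma$-converge to $\F_{\rm hom}$ for every $\tau\in Z$.
\item[(d)] Let $0<s<1$ and $2s\le nN$. Then $\omega_R(t)\le C_Rt^s$, and $\F^\tau_{1/h}$ fails to $\Gamma$-converge to $\F_{\rm hom}$ for all $\tau$ in a nonempty set of Hausdorff dimension $nN-2s$.
\end{itemize}
\end{thm}

For example, the conclusion of Theorem \ref{main}(ii) holds along $\e_h=h^{-\gamma}$ for all Borel integrands if and only if $\gamma\ge1$. A modulus $|\log t|^{-\gamma}$ guarantees the conclusion of (iv) if and only if $\gamma>1/2$. We also show that $(S)$ is necessary for mixtures (Proposition \ref{necessary}). We do not classify the irregular sequences $\{\e_h\}$ that are covered neither by (ii) nor by (a).

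The proof has a variational part and a Fourier part. The first reduces the problem to the convergence of the averages of finitely or countably many scalar functions over the graphs $x\mapsto(x,\tau+\Phi_\e(x))$. Its tools are known in substance. The treatment of continuous integrands follows the scheme of \cite[Chapter 22]{BD} and \cite{BB}, and Lemma \ref{stab} and Proposition \ref{closure} are variants of the closure theorem of Braides, Dal Maso and Le Bris \cite{BDL}. We include proofs in the form we need.

In the second part, the Fourier coefficients in $\tau$ of such an average sample a band-limited function along a polynomial curve in $1/\e$. A nonconstant polynomial with integer coefficients spends only a bounded time in any unit ball. Hence the errors are square summable in $1/\e$, with no regularity at all. For (iv) we use a maximal inequality related to the Nikodym estimates of C\'ordoba \cite{Co} and Govindan Sheri \cite{GS}. As in \cite{GS}, its proof starts from a Sobolev embedding in the parameter. Examples (a) and (b) adapt the digit constructions of Kakeya sets by Sawyer \cite{Sa} and Keich \cite{Ke}.

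\medskip

In Section \ref{sec3} we take $N=d=3$, $n=2$ and $\Om=\Sigma\times I$, where $\Sigma\subset\Rb^2$ is a bounded Lipschitz open set and $I:=(-1,1)$. We write $x=(x_\alpha,x_3)$ and $\nabla^\e u:=(\nabla_\alpha u\,|\,\e^{-1}\nabla_3u)$. Let $W=W(x,y,z_\alpha;\xi)$ be periodic in $(y,z_\alpha)\in\Rb^3\times\Rb^2$. We regard it as a function on $\Om\times Y\times\Mb$ that does not depend on $z_3$. The rescaled energy of a film of thickness of order $\e$ is
$$\W_\e^\tau(u):=\int_\Om W\big(x,\tau+\Phi_\e(x);\nabla^\e u\big)\,dx,\qquad u\in W^{1,p}(\Om;\Rb^3).$$
Following \cite{BB}, define
\begin{align}
W_{\rm hom}(x,y_\alpha;\xi)&:=\lim_{T\to\infty}\inf_\phi\frac1{T^3}\int_{(0,T)^3}W(x,y_\alpha,\zeta_3,\zeta_\alpha;\xi+\nabla\phi(\zeta))\,d\zeta,\label{W1}\\
\Wh(x_\alpha;\overline\xi)&:=\lim_{T\to\infty}\inf_\phi\frac1{2T^2}\int_{(0,T)^2\times I}W_{\rm hom}(x_\alpha,\zeta_3,\zeta_\alpha;(\overline\xi|0)+\nabla\phi(\zeta))\,d\zeta .\label{W2}
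\end{align}
Here $\phi$ is a $W^{1,p}$ map that vanishes on $\partial(0,T)^3$ in (\ref{W1}), and on $\partial(0,T)^2\times I$ in (\ref{W2}). Set $\W_{\rm hom}(u):=2\int_\Sigma\Wh(x_\alpha;\nabla_\alpha u)\,dx_\alpha$ for $u\in W^{1,p}(\Sigma;\Rb^3)$. Both functionals are extended by $+\infty$ to $L^p(\Om;\Rb^3)$.

\begin{thm}\label{film}
If $W$ satisfies $(H_1)$ and $(H_2)$, then statements (i)--(iv) of Theorem \ref{main} hold with $W$, $\W_\e^\tau$, $\W_{\rm hom}$ in place of $f$, $\F_\e^\tau$, $\F_{\rm hom}$.
\end{thm}

Throughout, $Q:=(0,1)^N$, $q:=nN$, $|E|$ is the Lebesgue measure of $E$, and $C$ is a constant that may change from line to line. We omit the target space $\Rb^d$ from the notation and do not relabel subsequences.

\section{Reiterated homogenization}\label{sec2}

\noindent Subsection \ref{s21} shows that $\fh$ is well defined and depends continuously on $f$. Continuous integrands are treated in Subsection \ref{s22}, Theorem \ref{main} is proved in Subsection \ref{s23}, and Theorem \ref{sharp} in Subsection \ref{s24}.

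After adding a constant to $f$ and enlarging $\beta\ge1$, we may replace $(H_2)$ by
\begin{equation}\label{growth}
\beta^{-1}|\xi|^p\le f\le\beta(1+|\xi|^p).
\end{equation}
Let $X$ be an open subset of $\Rb^N$, or the product of such a set and a torus. An \emph{integrand} on $X$ is a function on $X\times\Mb$ that satisfies (\ref{growth}) and is measurable for the product of the Lebesgue and Borel $\sigma$-algebras. The integrands in any one statement share the same $\beta$. If $a$ and $b$ are integrands, $\|a-b\|_R$ is a measurable function on $X$, by the measurable projection theorem \cite[Chapter III]{CV}.

For $U\subset\Rb^N$ bounded and open, we write $a_h\toG a$ on $U$ if the functionals $\int_Ua_h(x;\nabla u)\,dx$, extended by $+\infty$ outside $W^{1,p}(U)$, $\Gamma(L^p(U))$-converge to the one associated with $a$. By coercivity only limits $u\in W^{1,p}(U)$ need be considered. For the upper bound it suffices that every subsequence have a further subsequence admitting a recovery sequence. We often use the inequality
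\begin{equation}\label{basic}
\Big|\int_U\big(a(x;\nabla w)-b(x;\nabla w)\big)dx\Big|\le\int_U\|a-b\|_R\,dx+\beta\int_{\{|\nabla w|>R\}}(1+|\nabla w|^p)\,dx .
\end{equation}

\subsection{Properties of $\fh$}\label{s21}

\begin{lemma}\label{dec}
Let $\{u_h\}$ be bounded in $W^{1,p}(U)$, with $u_h\to u$ in $L^p(U)$. Along a subsequence there are $w_h\in u+W^{1,p}_0(U)$ such that $w_h\to u$ in $L^p(U)$, $\{|\nabla w_h|^p\}$ is equi-integrable, and $|\{\nabla w_h\ne\nabla u_h\}|\to0$. In particular, for any integrands $a_h$,
$$\int_Ua_h(x;\nabla w_h)\,dx\le\int_Ua_h(x;\nabla u_h)\,dx+o(1).$$
\end{lemma}

\begin{proof}
The Decomposition Lemma \cite[Lemma 1.2]{FMP} gives, along a subsequence, $z_h\in W^{1,p}(U)$ with $\{|\nabla z_h|^p\}$ equi-integrable and $|\{z_h\ne u_h\text{ or }\nabla z_h\ne\nabla u_h\}|\to0$. Then $z_h\to u$ in measure, hence in $L^p_{\rm loc}(U)$. Take $w_h:=u+\varphi_h(z_h-u)$, where $\varphi_h\in C_c^\infty(U;[0,1])$ and $|\{\varphi_h\ne1\}|\to0$ so slowly that $(\varphi_h+|\nabla\varphi_h|)|z_h-u|\to0$ in $L^p(U)$.
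\end{proof}

The next lemma is an auxiliary relaxation result that disposes of discontinuities in $\xi$.

\begin{lemma}\label{relax}
To each integrand $a$ on $X$ one can associate a Carath\'eodory integrand $\tilde a\le a$, with constant $2^p\beta$, such that $\tilde a(x;\cdot)$ depends only on $a(x;\cdot)$ and the following holds. If $X=U$ and $u\in W^{1,p}(U)$, there are $v_h\in u+W^{1,p}_0(U)$ with $v_h\to u$ in $L^p(U)$ and
$$\limsup_h\int_Ua(x;\nabla v_h)\,dx\le\int_U\tilde a(x;\nabla u)\,dx .$$
\end{lemma}

\begin{proof}
For $h\in\Nb$ let $a_h(x;\xi):=\inf_\zeta\{a(x;\xi+\zeta)+h|\zeta|^p\}$. This function is measurable in $x$, locally Lipschitz in $\xi$, and satisfies $2^{-p}\beta^{-1}|\xi|^p\le a_h\le a$. The quasiconvex envelopes $Qa_h$ increase to a function $\tilde a\le a$. It is finite and quasiconvex, hence continuous, in $\xi$.

The relaxation theorem for Carath\'eodory integrands \cite{AF}, \cite[Chapter 9]{Da} gives $u_h\in u+W_0^{1,p}(U)$ with $u_h\to u$ in $L^p(U)$ and
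$$\int_Ua_h(x;\nabla u_h)\,dx\le\int_UQa_h(x;\nabla u)\,dx+o(1)\le\int_U\tilde a(x;\nabla u)\,dx+o(1).$$
By Lemma \ref{dec} we may assume that $\{|\nabla u_h|^p\}$ is equi-integrable. By measurable selection \cite[Chapter III]{CV} there is $\zeta_h:U\to\Mb$ with
$$a(x;\nabla u_h+\zeta_h)+h|\zeta_h|^p\le a_h(x;\nabla u_h)+1/h\quad\text{a.e. in }U.$$
In particular $\|\zeta_h\|_p^p\le C/h$.

Alberti's theorem \cite[Theorem 1]{Al}, which is elementary if $N=1$, states the following. For $\zeta\in L^p(U;\Mb)$ and $0<\eta<1$ there is $\psi\in W_0^{1,p}(U)$ with $|\{\nabla\psi\ne\zeta\}|\le C\eta|U|$ and $\|\nabla\psi\|_p\le C\eta^{1/p-1}\|\zeta\|_p$. With $\zeta=\zeta_h$ and $\eta=h^{-1/p}$ we obtain $\psi_h\to0$ in $W^{1,p}_0(U)$. Set $v_h:=u_h+\psi_h$. Then $\{|\nabla v_h|^p\}$ is equi-integrable, and $a(x;\nabla v_h)\le a_h(x;\nabla u_h)+1/h$ outside a set of vanishing measure. The conclusion follows.
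\end{proof}

Thus $a$ and $\tilde a$ define functionals with the same lower semicontinuous envelope, and they can be interchanged in $\Gamma$-limits \cite[Proposition 6.11]{DM}. They also give the same value to
$$\m(a;\xi,U):=\inf\Big\{\fint_Ua(x;\xi+\nabla\phi)\,dx:\ \phi\in W^{1,p}_0(U)\Big\}.$$

We recall the theorem of Braides and M\"uller \cite[Chapter 14]{BD}, \cite{Mu}. If $a$ is a $Q$-periodic Carath\'eodory integrand on $\Rb^N$, then $a_{\rm hom}(\xi):=\lim_{T\to\infty}\m(a;\xi,(0,T)^N)$ exists. It is quasiconvex, satisfies (\ref{growth}), and is unchanged by translations of $a$. Moreover $a(\cdot/\delta_h;\cdot)\toG a_{\rm hom}$ on $Q$ whenever $\delta_h\to0$.

Consequently (\ref{cell}) makes sense almost everywhere, and gives the same result for $f$ and $\tilde f$. For $\tilde f$ the infima may be taken over countable sets. Hence $f^{[n-1]},\dots,f^{[0]}$ are Carath\'eodory integrands, quasiconvex in $\xi$.

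\begin{lemma}\label{stab}
For all $\eta,r>0$ there are $R,C>0$ such that, for every cube $U$, all integrands $a,b$ on $U$ and all $|\xi|\le r$,
$$|\m(a;\xi,U)-\m(b;\xi,U)|\le\eta+C\fint_U\|a-b\|_R\,dx .$$
\end{lemma}

\begin{proof}
By scaling we may take $U=Q$. If the claim fails, there are $a_h$, $b_h$ and $|\xi_h|\le r$ with
$$\m(b_h;\xi_h,Q)-\m(a_h;\xi_h,Q)>\eta+h\int_Q\|a_h-b_h\|_h\,dx .$$
The left-hand side is bounded, so $\int_Q\|a_h-b_h\|_R\,dx\to0$ for each $R$. Choose $\phi_h\in W^{1,p}_0(Q)$ whose energy is $\m(a_h;\xi_h,Q)+o(1)$. By coercivity and Lemma \ref{dec} we may assume that $\{|\nabla\phi_h|^p\}$ is equi-integrable. Then (\ref{basic}) gives $\m(b_h;\xi_h,Q)\le\m(a_h;\xi_h,Q)+o(1)$, a contradiction.
\end{proof}

\begin{coro}\label{cont}
If $f_i,f$ are integrands on $\Om\times Y$ and $\int_{\Om\times Y}\|f_i-f\|_R\to0$ for every $R$, then $\int_\Om\|f_i^{[0]}-f^{[0]}\|_R\to0$ for every $R$. If $g$ is a continuous integrand on $\Rb^N\times Y$, then every $g^{[j]}$ is continuous.
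\end{coro}

\begin{proof}
Lemma \ref{stab} gives $\|a_{\rm hom}-b_{\rm hom}\|_r\le\eta+C\int_\Tb\|a-b\|_R$ for periodic integrands $a,b$. Both statements follow by applying this at each step of (\ref{cell}).
\end{proof}

\subsection{Continuous integrands}\label{s22}

\begin{proposition}\label{closure}
Let $a_h,a_h^i,a,a^i$ be integrands on $U$, with $a_h^i\toG a^i$ as $h\to\infty$ for each $i$. Suppose that for every $R$
$$\lim_i\int_U\|a^i-a\|_R\,dx=0,\qquad\lim_i\limsup_h\int_U\|a_h^i-a_h\|_R\,dx=0 .$$
Then $a_h\toG a$.
\end{proposition}

\begin{proof}
Let $u\in W^{1,p}(U)$. By (\ref{basic}), $\int_Ua^i(x;\nabla u)\to\int_Ua(x;\nabla u)$.

For the lower bound, let $u_h\to u$ in $L^p(U)$. Pass to a subsequence along which the energies converge to their lower limit, assumed finite, and take $w_h$ from Lemma \ref{dec}. By (\ref{basic}),
\begin{align*}
\lim_h\int_Ua_h(x;\nabla u_h)\ge{}&\int_Ua^i(x;\nabla u)-\limsup_h\int_U\|a_h^i-a_h\|_R\\
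&-\beta\sup_h\int_{\{|\nabla w_h|>R\}}(1+|\nabla w_h|^p).
\end{align*}
Let $i\to\infty$ and then $R\to\infty$.

For the upper bound, a diagonal argument gives $i(h)\to\infty$ and $u_h\to u$ in $L^p(U)$ such that $\int_Ua_h^{i(h)}(x;\nabla u_h)\to\int_Ua(x;\nabla u)$ and $\int_U\|a_h^{i(h)}-a_h\|_R\to0$ for every $R$. Given any subsequence, Lemma \ref{dec} provides $w_h$ along a further subsequence. By (\ref{basic}), $\limsup_h\int_Ua_h(x;\nabla w_h)\le\int_Ua(x;\nabla u)$.
\end{proof}

For $n=2$ the following result is contained in \cite[Theorem 1.1]{BB}.

\begin{proposition}\label{smooth}
Let $g$ be a continuous integrand on $\Rb^N\times Y$, let $\tau\in Y$, and let $\e_h\to0$. Then $g(\cdot,\tau+\Phi_{\e_h}(\cdot);\cdot)\toG g^{[0]}$ on $\Om$.
\end{proposition}

\begin{proof}
Put $g_h^j(x;\xi):=g^{[j]}(x,\tau_1+x/\e_h,\dots,\tau_j+x/\e_h^j;\xi)$. We prove by induction on $j$ that $g_h^j\toG g^{[0]}$. For $j=0$ this is the lower semicontinuity of quasiconvex integrals \cite{AF}. Let $j\ge1$, let $r_h:=\e_h^{j-1/2}$, and let $(a_h,b_h)$ be either of the pairs $(g_h^j,g_h^{j-1})$ and $(g_h^{j-1},g_h^j)$.

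{\it Step 1.} Let $x_h\in\overline\Om$. We claim that, along a subsequence, the rescaled integrands $a_h'(z;\xi):=a_h(x_h+r_hz;\xi)$ and $b_h'(z;\xi):=b_h(x_h+r_hz;\xi)$ have a common $\Gamma$-limit $\psi$ on $Q$.

We may assume that $x_h\to\bar x$ and $\tau+\Phi_{\e_h}(x_h)\to\bar y$ in $Y$. Set $\psi:=g^{[j-1]}(\bar x,\bar y_1,\dots,\bar y_{j-1};\cdot)$. Up to errors that tend to zero uniformly for $z\in Q$ and bounded $\xi$, the two rescaled integrands are
$$\psi(\xi)\qquad\text{and}\qquad g^{[j]}\big(\bar x,\bar y_1,\dots,\bar y_{j-1},\bar y_j+z/\sqrt{\e_h};\xi\big).$$
The claim follows from the quasiconvexity of $\psi$, the Braides--M\"uller theorem and Proposition \ref{closure}.

{\it Step 2.} Fix $M,\eta>0$ and an increasing function $\theta\ge0$ with $\theta(t)/t\to\infty$ as $t\to\infty$. We claim that the following holds for all large $h$. If $S=x+r_hQ\subset\Om$ and $w\in W^{1,p}(S)$ satisfies $\fint_S\theta(|\nabla w|^p)\le M$, then there is $v\in w+W_0^{1,p}(S)$ with
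$$\fint_Sb_h(x;\nabla v)\le\fint_Sa_h(x;\nabla w)+\eta .$$

Suppose not. After rescaling we obtain counterexamples $w_h$ on $Q$, with zero mean and with $\{|\nabla w_h|^p\}$ equi-integrable. Along a subsequence, $w_h\to w$ in $L^p(Q)$ and Step 1 applies. Thus $\liminf_h\int_Qa_h'(z;\nabla w_h)\ge\int_Q\psi(\nabla w)$. By Lemma \ref{dec} there is a recovery sequence $z_h\to w$ for $b_h'$ with $\{|\nabla z_h|^p\}$ equi-integrable. Set $v_h:=w_h+\varphi_h(z_h-w_h)$, where $\varphi_h\in C_c^\infty(Q;[0,1])$, $|\{\varphi_h\ne1\}|\to0$ and $\|\nabla\varphi_h\|_\infty\|z_h-w_h\|_p\to0$. Then $\{|\nabla v_h|^p\}$ is equi-integrable, so $\int_Qb_h'(z;\nabla v_h)\to\int_Q\psi(\nabla w)$. This is a contradiction.

{\it Step 3.} Let $u_h\to u$ in $L^p(\Om)$ with bounded gradients, and take $w_h$ from Lemma \ref{dec}. By the de la Vall\'ee Poussin criterion, $\sup_h\int_\Om\theta(|\nabla w_h|^p)<\infty$ for some $\theta$ as above. Consider the cubes $S\subset\Om$ of the grid $r_h\Zb^N$ on which $\fint_S\theta(|\nabla w_h|^p)\le M$. They cover $\Om$ up to a set $E_h$ with $|E_h|\le C/M+o(1)$. Modify $w_h$ in each of them by Step 2, and call the result $v_h$. Then
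$$\int_\Om b_h(x;\nabla v_h)\le\int_\Om a_h(x;\nabla w_h)+\eta|\Om|+\beta\int_{E_h}(1+|\nabla w_h|^p).$$
Coercivity and Poincar\'e's inequality in each cube give $\|v_h-w_h\|_p\le Cr_h$. Letting $M\to\infty$ and $\eta\to0$ slowly with $h$, we find $v_h\to u$ with $\int_\Om b_h(x;\nabla v_h)\le\int_\Om a_h(x;\nabla u_h)+o(1)$.

With $(a_h,b_h)=(g_h^j,g_h^{j-1})$, this transfers the lower bound from $g_h^{j-1}$ to $g_h^j$. With the other choice it transfers the upper bound.
\end{proof}

\subsection{The general case}\label{s23}

\noindent For a bounded Borel function $G$ on $\Om\times Y$ and $\lambda\ge1$ define
$$A_\lambda G(\tau):=\int_\Om G\big(x,\tau+\Phi_{1/\lambda}(x)\big)\,dx,\qquad A^*G:=\sup_{\lambda\ge1}|A_\lambda G| .$$
Let $G_k(x)$, $k=(k_1,\dots,k_n)\in(\Zb^N)^n$, be the Fourier coefficients of $G(x,\cdot)$. For $v\in L^2(\Om)$ put $\check v(\zeta):=\int_\Om v(x)e^{2\pi i\zeta\cdot x}dx$. By Fubini's theorem, the $k$-th Fourier coefficient of $A_\lambda G$ is
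\begin{equation}\label{coef}
\check G_k(P_k(\lambda)),\qquad\text{where}\quad P_k(\lambda):=\lambda k_1+\lambda^2k_2+\dots+\lambda^nk_n\in\Rb^N .
\end{equation}
For $k=0$ it equals $\int_{\Om\times Y}G$. For $k\ne0$ we have $|P_k(\lambda)|\to\infty$ as $\lambda\to\infty$. The Riemann--Lebesgue lemma and the density of trigonometric polynomials therefore give $A_\lambda G(\tau)\to\int_{\Om\times Y}G$ for every $G\in C(\overline\Om\times Y)$ and every $\tau$. Hence
\begin{equation}\label{port}
\limsup_{\lambda\to\infty}A_\lambda\chi_K(\tau)\le|K|\qquad\text{for every compact set }K\subset\overline\Om\times Y .
\end{equation}

\subsubsection{A prescribed shift}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We only use that $f$ is an integrand on $\Om\times Y$ and that its traces $f(\cdot,\tau+\Phi_{\e_h}(\cdot);\cdot)$ are integrands on $\Om$. So the proof applies to $\tilde f$ as well.

Let $K_i$ be given by $(S)$ for $\delta=1/i$, and put $O_i:=(\Om\times Y)\setminus K_i$. By (\ref{port}), $|O_i|\le1/i$. Extend $f|_{K_i\times\Mb}$ continuously to $\Rb^N\times Y\times\Mb$ by Tietze's theorem, and truncate the extension between the bounds in (\ref{growth}). The resulting continuous integrand $g_i$ satisfies
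$$\|f-g_i\|_R\le\beta(1+R^p)\chi_{O_i}.$$
By Corollary \ref{cont}, $\int_\Om\|g_i^{[0]}-\fh\|_R\to0$. By $(S)$, $\limsup_hA_{1/\e_h}\chi_{O_i}(\tau)\le1/i$. The result follows from Propositions \ref{smooth} and \ref{closure}.
\end{proof}

\begin{rmk}\label{examples}
Suppose that for every $\delta>0$ the function $f$ is continuous on $K\times\Mb$, where
$$K=(X_0\times X_1\times\dots\times X_n)\setminus O,$$
the sets $X_0\subset\Om$ and $X_j\subset\Tb$ are compact with complements of measure less than $\delta$, and $O$ is open with $|\overline O|<\delta$. Then $(S)$ holds for all sequences and all shifts. Indeed, $\chi_{X_j}(\tau_j+x/\e^j)$ converges weakly$^*$ to $|X_j|$, and (\ref{port}) applies to $\overline O$.

The case $O=\emptyset$ is the class of \cite{Bar}. By the Scorza-Dragoni theorem, it contains the integrands that are measurable in one of $x,y_1,\dots,y_n$ and jointly continuous in the other variables. (Changes on a null set of points $x$ are irrelevant.) The set $O$ allows in addition arbitrary discontinuities along a closed null subset of $\overline\Om\times Y$.
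\end{rmk}

\subsubsection{Estimates for the averages}

\noindent For $k\ne0$ define
$$\rho_k(\lambda):=\max_{1\le m\le n}|P_k^{(m)}(\lambda)|^{1/m}.$$
If $m$ is the degree of $P_k$, then $|P_k^{(m)}|=m!\,|k_m|\ge1$. So $\rho_k\ge1$, and $\rho_k$ is locally Lipschitz. Where the maximum is attained at the index $m$, the derivative of $|P_k^{(m)}|^{1/m}$ is bounded by $\rho_k^{1-m}\rho_k^{m+1}$. Thus
\begin{equation}\label{rho}
\rho_k\ge1,\qquad|P_k'|\le\rho_k,\qquad|\rho_k'|\le\rho_k^2\quad\text{a.e.}
\end{equation}
The constants in the next three statements depend only on $n$, $N$ and $\Om$.

\begin{lemma}\label{sampling}
Let $k\ne0$ and $v\in L^2(\Om)$. Let $\nu$ be a measure on $[1,\infty)$ with $\nu([t,t+1])\le M$ for all $t$. Then
$$\int|\check v(P_k(\lambda))|^2\,d\nu(\lambda)\le CM\|v\|_2^2,\qquad\int_1^\infty|\check v(P_k(\lambda))|^2\rho_k(\lambda)\,d\lambda\le C\|v\|_2^2 .$$
\end{lemma}

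\begin{proof}
We first recall the Plancherel--P\'olya inequality. Let $\kappa$ be the inverse Fourier transform of a function in $C_c^\infty(\Rb^N)$ that equals $1$ on $\Om$. Then $\check v=\check v*\kappa$, so $|\check v|^2\le\|\kappa\|_1\,|\check v|^2*|\kappa|$. Since $\kappa$ decays rapidly, every measure $\mu$ on $\Rb^N$ satisfies
$$\int|\check v|^2d\mu\le C\sup_B\mu(B)\,\|v\|_2^2,$$
where $B$ ranges over the open balls of radius $1$.

We apply this to the images of $\nu$ and of $\rho_k\,d\lambda$ under $P_k$. If $B$ has centre $\zeta$, then $P_k^{-1}(B)=\{|P_k-\zeta|^2<1\}$ is a union of at most $2n$ bounded intervals $J$. On each of them, Markov's inequality for polynomials gives $|P_k^{(m)}|\le C|J|^{-m}$. Hence $1\le\rho_k\le C/|J|$ on $J$. It follows that $\int_J\rho_k\,d\lambda\le C$, that $|J|\le C$, and that $\nu(J)\le CM$.
\end{proof}

Parseval's identity, (\ref{coef}) and the first inequality of Lemma \ref{sampling} give the following estimate.

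\begin{coro}\label{square}
For $\nu$ as in Lemma \ref{sampling} and every bounded Borel function $G$,
$$\int_Y\int\Big|A_\lambda G(\tau)-\int_{\Om\times Y}G\Big|^2d\nu(\lambda)\,d\tau\le CM\|G\|_{L^2(\Om\times Y)}^2 .$$
\end{coro}

\begin{proposition}\label{maximal}
Let $0<r\le1/2$. Let $G\ge0$ be a bounded Borel function such that $G(x,y)\le2^qG(x,y')$ whenever $|y-y'|\le r$. Then
$$\|A^*G\|_{L^2(Y)}\le C\sqrt{\log(1/r)}\,\|G\|_{L^2(\Om\times Y)} .$$
\end{proposition}

\begin{proof}
Let $L:=\lceil1/r\rceil$. The Fej\'er kernel of order $L$ on $Y$ is nonnegative, has integral $1$, and has mass at least $1/C$ in $B(0,r)$. So $G$ is pointwise at most $C$ times its convolution in $y$ with this kernel. It therefore suffices to prove the inequality for bounded functions of the form
$$G(x,y)=\sum_{|k|_\infty\le L}G_k(x)e^{2\pi ik\cdot y}.$$
The term $k=0$ is bounded by the Cauchy--Schwarz inequality, and we omit it.

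Let $\psi(t):=(1-|t|)_+$. Then $A_\lambda G(\tau)=\sum_{j\ge0}F_j(\lambda,\tau)$, where
$$F_j(\lambda,\tau):=\sum_{0<|k|_\infty\le L}\psi\big(\log_2\rho_k(\lambda)-j\big)\,\check G_k(P_k(\lambda))\,e^{2\pi ik\cdot\tau}.$$

{\it Step 1.} The Sobolev inequality on intervals of length $2^{-j}$ gives
$$\sup_{\lambda\ge1}|F_j|^2\le2\int_1^\infty\big(2^j|F_j|^2+2^{-j}|\partial_\lambda F_j|^2\big)\,d\lambda .$$
The $k$-th coefficient of $F_j$ vanishes unless $2^{j-1}<\rho_k<2^{j+1}$. By (\ref{rho}), its derivative in $\lambda$ is bounded by $C\rho_k\,(|\check G_k|+|\nabla\check G_k|)\circ P_k$. Integrate in $\tau$, use Parseval's identity, and sum over $j$ to get
$$\int_Y\sum_j\sup_{\lambda\ge1}|F_j|^2\,d\tau\le C\sum_k\int_1^\infty\big(|\check G_k|^2+|\nabla\check G_k|^2\big)(P_k(\lambda))\,\rho_k(\lambda)\,d\lambda\le C\|G\|_2^2 .$$
The last inequality is Lemma \ref{sampling}, applied to $G_k$ and to the components of $xG_k$.

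{\it Step 2.} For each $\lambda\ge1$, at most $C\log L$ of the functions $F_j(\lambda,\cdot)$ are nonzero. To see this, let $C_0$ be a large constant. If $\lambda\le C_0L$, then $1\le\rho_k(\lambda)\le CL^n$ for all $k$ in the sum. If $\lambda>C_0L$ and $P_k$ has degree $m$, then the leading term of $P_k'$ dominates, and
$$\tfrac12\lambda^{m-1}\le|P_k'(\lambda)|\le\rho_k(\lambda)\le CL\lambda^{m-1}.$$
In both cases the numbers $\log_2\rho_k(\lambda)$ lie in at most $n$ intervals of length $C\log L$.

By the Cauchy--Schwarz inequality, $(A^*G)^2\le C\log L\sum_j\sup_\lambda|F_j|^2$. Step 1 completes the proof.
\end{proof}

\subsubsection{Almost every shift}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The trace of $\tilde f$ on any graph is the integrand that Lemma \ref{relax} associates with the trace of $f$. So we may replace $f$ by $\tilde f$, and by the proof of (i) it suffices to verify $(S)$ for $\tilde f$. By the Scorza-Dragoni theorem there are compact sets $K_i\subset\Om\times Y$ such that $\tilde f$ is continuous on $K_i\times\Mb$ and $O_i:=(\Om\times Y)\setminus K_i$ has measure at most $1/i$. Put
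$$D_i(\lambda,\tau):=A_\lambda\chi_{O_i}(\tau)-|O_i| .$$

For (ii), apply Corollary \ref{square} with $\nu=\sum_h\delta_{1/\e_h}$, omitting the finitely many $\e_h>1$. For a.e.\ $\tau$ and all $i$ we get $\sum_hD_i(1/\e_h,\tau)^2<\infty$. Hence $D_i(1/\e_h,\tau)\to0$, and $(S)$ holds.

For (iii), take for $\nu$ the Lebesgue measure. For a.e.\ $\tau$ and all $i$, the set $\{\lambda:D_i(\lambda,\tau)>1/i\}$ has finite measure. Choose $L_i$ so that its part $\Lambda_i$ in $(L_i,\infty)$ has measure less than $2^{-i}$. Set $B_\tau:=\{\e:1/\e\in\bigcup_i\Lambda_i\}$, so that $\int_{B_\tau}\e^{-2}d\e\le1$. If $\e\notin B_\tau$ and $1/\e>L_i$, then $A_{1/\e}\chi_{O_i}(\tau)\le2/i$. Thus $(S)$ holds along every sequence $\e_h\to0$ that avoids $B_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $1/2\ge r_m\searrow0$, to be chosen later, and define
$$f_m(x,y;\xi):=\fint_{B(y,r_m)}f(x,y';\xi)\,dy'.$$
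Each $f_m$ is continuous in $(y,\xi)$, so (i) applies to it for every sequence and every shift. The $L^2(\Om\times Y)$ norm of $\|f_m-f\|_R$ is at most $\omega_R(r_m)$, which tends to zero. For $R\in\Nb$ put
$$H_m^R(x,y):=\fint_{B(y,2r_m)}\|f(x,y;\cdot)-f(x,y';\cdot)\|_R\,dy',\qquad G_m^R(x,y):=\sup_{r\ge r_{m+1}}\fint_{B(y,r)}H_m^R(x,y')\,dy',$$
and $U_m^R:=A^*G_m^R$.

{\it Step 1.} Minkowski's inequality and the Hardy--Littlewood maximal theorem give $\|G_m^R\|_2\le C\omega_R(2r_m)$. If $|y-y'|\le r_{m+1}\le r$, then $B(y,r)\subset B(y',2r)$. Hence $G_m^R(x,y)\le2^qG_m^R(x,y')$ for $|y-y'|\le r_{m+1}$. By Proposition \ref{maximal},
\begin{equation}\label{U}
\|U_m^R\|_{L^2(Y)}\le C\sqrt{\log(1/r_{m+1})}\;\omega_R(2r_m).
\end{equation}
Also $U_m^R(\tau)\le2^qU_m^R(\tau')$ for $|\tau-\tau'|\le r_{m+1}$.

{\it Step 2.} We show that the whole family converges at every shift $\tau$ such that
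\begin{equation}\label{good}
\sum_mU_m^R(\tau)<\infty\qquad\text{for all }R\in\Nb .
\end{equation}
If $y'\in B(y,r_m)$, then $B(y,r_m)\subset B(y',2r_m)$, so $\|f(x,y';\cdot)-f_m(x,y;\cdot)\|_R\le2^qH_m^R(x,y')$. Therefore
\begin{equation}\label{leb}
\fint_{B(y,r)}\|f(x,y';\cdot)-f_m(x,y;\cdot)\|_R\,dy'\le2^qG_m^R(x,y)\qquad\text{for }r_{m+1}\le r\le r_m .
\end{equation}
In particular $\|f_{m+1}-f_m\|_R\le2^qG_m^R$.

Suppose that $\sum_mG_m^R(x,y)<\infty$ for all $R$. Then $f_m(x,y;\cdot)$ converges locally uniformly to some $\psi$. By (\ref{leb}) and since $f$ is precisely represented, $\psi=f(x,y;\cdot)$. Hence $\|f-f_m\|_R\le2^q\sum_{l\ge m}G_l^R$ at $(x,y)$. Under (\ref{good}), for each $\e\le1$ this applies at $(x,\tau+\Phi_\e(x))$ for a.e.\ $x$. Thus
$$\sup_{\e\le1}\int_\Om\|f-f_m\|_R\big(x,\tau+\Phi_\e(x)\big)\,dx\le2^q\sum_{l\ge m}U_l^R(\tau)\longrightarrow0\quad\text{as }m\to\infty.$$
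Corollary \ref{cont} and Proposition \ref{closure} now give the $\Gamma$-convergence along every sequence $\e_h\to0$.

{\it Step 3.} Assume (\ref{salem}), and take $2r_m=2^{-2^m}$. Since $\omega_R$ is nondecreasing, (\ref{U}) gives
$$\sum_{m\ge1}\|U_m^R\|_2\le C\sum_{m\ge1}2^{m/2}\omega_R(2^{-2^m})\le C\int_0^{1/2}\frac{\omega_R(t)}{t\sqrt{\log(1/t)}}\,dt<\infty .$$
So (\ref{good}) holds for a.e.\ $\tau$.

If $\omega_R(t)\le C_Rt^s$, take instead $r_m=2^{-m}$. Consider $L$ points of $\{U_m^R>m^{-2}\}$ whose mutual distances are at least $r_{m+1}$. By Step 1,
$$L\,r_{m+1}^q\,m^{-4}\le C\|U_m^R\|_2^2\le C_R\,m\,2^{-2ms}.$$
So this set is covered by at most $C_Rm^52^{m(q-2s)}$ balls of radius $2^{-m}$. If (\ref{good}) fails, then for some $R$ the point $\tau$ belongs to infinitely many of these sets. Such points form a set of Hausdorff dimension at most $q-2s$, and there are none if $2s>q$.
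\end{proof}

\subsection{Optimality of the hypotheses}\label{s24}

\subsubsection{Necessity of $(S)$ for mixtures}

\begin{proposition}\label{necessary}
Fix a Borel set $E\subset\Om\times Y$, a sequence $\e_h\to0$ and a shift $\tau$. Consider all integrands $f=\chi_Ef_1+(1-\chi_E)f_2$, where $f_1,f_2\in C(\overline\Om\times Y\times\Mb)$ satisfy $(H_2)$. Then $\F^\tau_{\e_h}$ $\Gamma$-converges to $\F_{\rm hom}$ for all of them if and only if all of them satisfy $(S)$.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{main}(i). For the converse, let $\mu_h$ be the image of Lebesgue measure on $\Om$ under $x\mapsto(x,\tau+\Phi_{\e_h}(x))$. Take $f_1=|\xi|^p+\phi(x,y)$ with $\phi$ continuous, and $f_2=|\xi|^p$. Then $\Gamma$-convergence at $u=0$ means that $\int_E\phi\,d\mu_h\to\int_E\phi\,dx\,dy$.

Lipschitz functions on $E$ extend to $\overline\Om\times Y$. So the restrictions $\mu_h|_E$ converge weakly as measures on the metric space $E$. These measures and their limit are tight, because $E$ is a Borel set. By Le Cam's theorem \cite[Theorem 11.5.3]{Du}, a weakly convergent sequence of tight measures with a tight limit is uniformly tight. Hence there is a compact set $K_1\subset E$ with $\mu_h(E\setminus K_1)\le\delta/2$ for all $h$. In the same way we find a compact set $K_2$ in the complement of $E$. Since $K_1$ and $K_2$ are disjoint, $(S)$ holds with $K=K_1\cup K_2$.
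\end{proof}

\subsubsection{Counterexamples}

\noindent All the examples rest on the following observation.

\begin{lemma}\label{fail}
Let $f=c(x,y)|\xi|^p$ with $1\le c\le2$, and let $\Om'\subset\Om$ satisfy $\int_{\Om\times Y}(c-1)<|\Om'|$. Suppose that $\e_l\to0$ and that $c(x,\tau+\Phi_{\e_l}(x))=2$ on sets $\Om_l\subset\Om'$ with $|\Om'\setminus\Om_l|\to0$. Then $\F^\tau_{\e_l}$ does not $\Gamma$-converge to $\F_{\rm hom}$.
\end{lemma}

\begin{proof}
Let $u(x)=\xi x$ with $|\xi|=1$. Taking $\phi=0$ in (\ref{cell}) gives $\F_{\rm hom}(u)\le\int_{\Om\times Y}c<|\Om|+|\Om'|$. If $u_l\to u$ with bounded energy, then $\nabla u_l\rightharpoonup\xi$ and $\chi_{\Om_l}\nabla u_l\rightharpoonup\chi_{\Om'}\xi$ in $L^p$. Therefore
$$\liminf_l\F^\tau_{\e_l}(u_l)\ge\liminf_l\big(\|\nabla u_l\|_p^p+\|\chi_{\Om_l}\nabla u_l\|_p^p\big)\ge|\Om|+|\Om'| .\qedhere$$
\end{proof}

In the examples below $c$ is lower semicontinuous and $c\le2$, so $c$ is continuous at each point where it equals $2$. Passing to the precise representative keeps the value $2$ at those points and changes $c$ only on a null set. We need not mention this step again.

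\begin{lemma}\label{sigma}
Let $\omega$ be as in Theorem \ref{sharp}, and put $w_j:=\omega(16^{-j})$. There is a positive nonincreasing sequence $\{\sigma_j\}_{j\ge1}$ such that $\sum_j\sigma_j=\infty$ and $\sum_{j\ge J}\sigma_j^2\le w_J^2$ for all $J$.
\end{lemma}

\begin{proof}
Set $\sigma_j^2:=\sum_{l\ge j}(w_l^2-w_{l+1}^2)/l$. This sequence is positive and nonincreasing, and exchanging the sums gives $\sum_{j\ge J}\sigma_j^2\le w_J^2$. For $m\ge0$ let $b_m:=(w_{2^m}^2-w_{2^{m+1}}^2)^{1/2}$. Then $b_m^2\le2^{m+1}\sigma_{2^m}^2$ and $w_{2^m}\le\sum_{l\ge m}b_l$. By (\ref{div}) and monotonicity,
$$\infty=\sum_j\frac{w_j}{\sqrt j}\le\sum_m2^{m/2}w_{2^m}\le C\sum_l2^{l/2}b_l\le C\sum_l2^l\sigma_{2^l}\le C\sum_j\sigma_j .\qedhere$$
\end{proof}

Superscripts now denote first coordinates. After changing $(x,y)$ into $(-x,-y)$ if necessary, we can fix $0<t_-<t_+$ such that
$$\Om':=\{x\in\Om:t_-<x^1<t_+\}\ne\emptyset.$$
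The next lemma packs many segments into a set of small area. Its constants depend only on $t_\pm$.

\begin{lemma}\label{lines}
Let $1\le j'<j''$, and let $1\ge\gamma_{j'}\ge\dots\ge\gamma_{j''-1}>0$ have sum at least $t_+-t_-$. There are $\eta>0$ and open sets $V_j\subset\Rb^2$, $j'\le j<j''$, with
\begin{equation}\label{V}
|V_j|\le C\gamma_j^2,\qquad|(V_j+v)\triangle V_j|\le C2^j|v|\quad\text{for all }v\in\Rb^2,
\end{equation}
and with the following property. For every $(t_0,z_0)\in[0,t_-/2]\times[0,1]$ there is a slope $\kappa$, $|\kappa|\le2/t_-$, such that, whenever $|\kappa'-\kappa|\le\eta$,
$$\big(t,z_0+\kappa'(t-t_0)\big)\in\bigcup_jV_j\qquad\text{for all but finitely many }t\in[t_-,t_+].$$
\end{lemma}

\begin{proof}
Define $t_i:=t_-$ for $1\le i\le j'$, then $t_{i+1}:=\min\{t_i+\gamma_i,t_+\}$ for $j'\le i<j''$, and $t_i:=t_+$ for $i>j''$. Note that $t_{j''}=t_+$. For $\theta\in\{0,1\}^\Nb$ consider the affine functions
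$$\ell_\theta(t):=\sum_{i\ge1}\theta_i2^{1-i}\Big(1-\frac t{t_i}\Big),\qquad\ell_\theta^j(t):=\sum_{i=1}^j\theta_i2^{1-i}\Big(1-\frac t{t_i}\Big).$$
Their slopes are at most $2/t_-$ in modulus. Let
$$V_j:=\big\{(t,z):\ t_j<t<t_{j+1},\ |z-\ell_\theta^j(t)|<5\cdot2^{-j}\gamma_j/t_-\text{ for some }\theta\big\}.$$
This is a union of at most $2^j$ parallelograms, each of bounded perimeter and of area at most $10\cdot2^{-j}\gamma_j^2/t_-$. So (\ref{V}) holds.

If $t_j<t<t_{j+1}$ and $i>j$, then $0\le t_i-t\le(i-j)\gamma_j$. Hence
\begin{equation}\label{tail}
|\ell_\theta(t)-\ell_\theta^j(t)|\le\frac{\gamma_j}{t_-}\sum_{i>j}2^{1-i}(i-j)=\frac{4\cdot2^{-j}\gamma_j}{t_-}.
\end{equation}

Now fix $(t_0,z_0)$ and put $e_i:=2^{1-i}(1-t_0/t_i)$. The factors $1-t_0/t_i$ are nondecreasing and at least $1/2$. Thus $e_i\le\sum_{l>i}e_l$ and $\sum_ie_i\ge1$. The greedy algorithm then yields $\theta$ with $\sum_i\theta_ie_i=z_0$, that is, $\ell_\theta(t_0)=z_0$. Let $\kappa$ be the slope of $\ell_\theta$, and let $\eta:=2^{-j''}\gamma_{j''-1}/(t_-t_+)$. Changing the slope by at most $\eta$ moves the line by less than $2^{-j}\gamma_j/t_-$ over $(t_j,t_{j+1})$. Together with (\ref{tail}), this proves the lemma.
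\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a) and (b)]
Take $\sigma_j$ from Lemma \ref{sigma}, and let $j_1$ be large, with $\sigma_{j_1}\le1$. Choose $j_1<j_2<\dots$ such that
$$\sum_{j_l\le j<j_{l+1}}\sigma_j/\sqrt l\ge t_+-t_-\qquad\text{for all }l\ge1 .$$
Apply Lemma \ref{lines} to the $l$-th block $j_l\le j<j_{l+1}$, with $\gamma_j=\sigma_j/\sqrt l$. This gives sets $V_j$ and a number $\eta_l$. Note that $l\le j$ in this block. In each case we define maps $\pi_l$, and we set $E_j:=\pi_l(V_j)$ for $j$ in the $l$-th block, and $E:=\bigcup_{j\ge j_1}E_j$.

{\it Case (a).} Choose $\Lambda_l\to\infty$ such that every point of $[\Lambda_l-2/t_-,\infty)$ is within $\eta_l$ of some $1/\e_h$. Let
$$\pi_l(t,z):=(t,z+\Lambda_lt)\in\Rb\times\Rb/\Zb,\qquad c(x,y):=1+\chi_E(x^1,y_1^1).$$
Given $\tau$, represent $\tau_1^1$ by $z_0\in[0,1)$. Let $\kappa$ be the slope that the $l$-th block associates with $(0,z_0)$. Pick $h=h(l)$ with $|1/\e_h-\Lambda_l-\kappa|\le\eta_l$. Then
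$$(t,\tau_1^1+t/\e_h)=\pi_l\big(t,z_0+(1/\e_h-\Lambda_l)t\big)\in E$$
for all but finitely many $t\in[t_-,t_+]$. So $c(x,\tau+\Phi_{\e_{h(l)}}(x))=2$ a.e.\ in $\Om'$, and $h(l)\to\infty$.

{\it Case (b).} Let
$$\pi_l(t,z):=(lt,z+l^2t)\in(\Rb/\Zb)^2,\qquad c(y):=1+\chi_E(y_1^1,y_2^1).$$
Given $\tau$, take $\tau_1^1\in[0,1)$ and $l\ge2/t_-$. Put $t_0:=\tau_1^1/l$, and let $z_0\in[0,1)$ be congruent to $\tau_2^1-l\tau_1^1$. Let $\kappa$ be the slope that the $l$-th block associates with $(t_0,z_0)$, and put $\lambda_l:=l+\kappa/l$. A direct computation gives
$$\big(\tau_1^1+\lambda_lt,\ \tau_2^1+\lambda_l^2t\big)=\pi_l\big(t',z_0+\kappa(t'-t_0)\big),\qquad t':=t_0+\frac{\lambda_l}l\,t=t+O(1/l).$$
So $c(\tau+\Phi_{1/\lambda_l}(x))=2$ on $\Om'$, except on a set whose measure tends to zero as $l\to\infty$.

{\it Size and regularity of $E$.} In case (a) the map $\pi_l$ has Jacobian $1$, and only translations $v$ in the second variable are relevant; these commute with $\pi_l$. In case (b) the Jacobian is $l$, and the translation $v=(v_1,v_2)$ corresponds under $\pi_l$ to $(v_1/l,v_2-lv_1)$. In both cases (\ref{V}) and $l\le j$ give
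$$|E_j|\le C\sigma_j^2,\qquad|(E_j+v)\triangle E_j|\le Cl^22^j|v|\le C4^j|v| .$$
The first bound gives $\int_{\Om\times Y}(c-1)\le Cw_{j_1}^2$, which is less than $|\Om'|$ if $j_1$ is large. Hence Lemma \ref{fail} applies at every shift.

Finally, let $|v|\le t<1$, and choose $J$ with $16^{-J}\le t<16^{1-J}$. Then
$$|(E+v)\triangle E|\le C\sum_{j<J}4^jt+C\sum_{j\ge J}\sigma_j^2\le C\big(\sqrt t+\omega(t)^2\big).$$
This is the required bound on $\omega_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c) and (d)]
In both cases we apply Lemma \ref{fail} with $\Om'=\Om$.

For (c), choose open sets $O_h\supset Z$ with $\sum_h|O_h|<1$. Let $c:=1+\chi_E$, where
$$E:=\bigcup_h\{(x,y):y-\Phi_{\e_h}(x)\in O_h\}.$$
Then $\int_{\Om\times Y}(c-1)<|\Om|$, while $c(x,\tau+\Phi_{\e_h}(x))=2$ for all $\tau\in Z$, all $x$ and all $h$.

For (d), let $Z\subset Y$ be the product of $q$ copies of a self-similar Cantor set of dimension $1-2s/q$, or a point if $2s=q$. Then $Z$ has Hausdorff dimension $q-2s$, and its $r$-neighbourhood has measure at most $Cr^{2s}$. Put
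$$\phi_h(y):=\big(1-2^h\operatorname{dist}(y,Z)\big)_+,\qquad c(x,y):=1+\sup_{h\ge h_0}\phi_h\big(y-\Phi_{1/h}(x)\big).$$
Since $0<s<1$,
$$\omega_R(t)\le C_R\sum_h2^{-hs}\min\{1,2^ht\}\le C_Rt^s.$$
Moreover $\int_{\Om\times Y}(c-1)\le C\sum_{h\ge h_0}2^{-2hs}<|\Om|$ for large $h_0$. Finally, $c(x,\tau+\Phi_{1/h}(x))=2$ for $\tau\in Z$ and $h\ge h_0$.
\end{proof}

\section{Application to thin films}\label{sec3}

\noindent We now prove Theorem \ref{film}, again assuming (\ref{growth}). The estimates for $A_\lambda$ are unchanged, so only the variational tools have to be adapted. In place of Proposition \ref{smooth} we use \cite[Theorem 1.2]{BB}: if $W$ satisfies $(H_2)$, is measurable in $x$ and is continuous in its other variables, then $\W_\e^0$ $\Gamma(L^p(\Om))$-converges to $\W_{\rm hom}$. The limits in (\ref{W1}) and (\ref{W2}) are unchanged by translations in the periodic variables. Hence the same holds for $\W_\e^\tau$, for every $\tau$.

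\subsection{Properties of $\Wh$}

\noindent As in Subsection \ref{s21}, formula (\ref{W1}) gives the same result for $W$ and $\tilde W$. It defines a Carath\'eodory integrand that is quasiconvex in $\xi$ and periodic in $y_\alpha$. The limit in (\ref{W2}) then exists by the usual subadditivity argument, and $\Wh$ is a Carath\'eodory function satisfying (\ref{growth}); see \cite[Section 3.1]{BB}.

\begin{lemma}\label{dec2}
Let $A\subset\Rb^2$ be a bounded Lipschitz open set, and let $\delta_h\to0$. Suppose that $u_h\to u$ in $L^p(A\times I)$ and that $\{\nabla^{\delta_h}u_h\}$ is bounded in $L^p$. Then $u\in W^{1,p}(A)$. Along a subsequence there are $w_h\to u$ in $L^p(A\times I)$ such that $w_h=u$ on $\partial A\times I$, $\{|\nabla^{\delta_h}w_h|^p\}$ is equi-integrable, and $|\{\nabla w_h\ne\nabla u_h\}|\to0$.
\end{lemma}

\begin{proof}
Without the boundary condition this is the theorem of Bocea and Fonseca \cite[Theorem 1.1]{BF}. The boundary condition is obtained as in Lemma \ref{dec}, with cut-off functions that depend only on $x_\alpha$.
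\end{proof}

\begin{lemma}\label{cont2}
If $\int_{\Om\times Y}\|W_i-W\|_R\to0$ for every $R$, then $\int_\Sigma\|\overline{(W_i)}_{\rm hom}-\Wh\|_R\to0$ for every $R$.
\end{lemma}

\begin{proof}
Lemma \ref{stab} handles (\ref{W1}). For (\ref{W2}), let $a$ be a Carath\'eodory integrand on $\Rb^2\times I$ that is periodic in the first two variables, and denote by $\bar a$ the corresponding limit. It suffices to show that for all $\eta,r>0$ there are $R$ and $C$ such that
$$\|\bar a-\bar b\|_r\le\eta+C\int_{(0,1)^2\times I}\|a-b\|_R$$
for all such $a$ and $b$.

Suppose that this fails for $R=C=h$, with data $a_h$, $b_h$ and $|\overline\xi_h|\le r$. Then $\int_{(0,1)^2\times I}\|a_h-b_h\|_R\to0$ for every $R$. Choose integers $T_h\ge h$ for which the two infima in (\ref{W2}) at $\overline\xi_h$ are within $\eta/4$ of their limits. These infima differ by at least $\eta/2$.

The substitution $\phi(\zeta)=T_h\psi(\zeta_\alpha/T_h,\zeta_3)$ turns them into minimum problems on $(0,1)^2\times I$ for the scaled gradient $\nabla^{1/T_h}\psi$, with zero lateral boundary values. By periodicity, the integral of $\|a_h-b_h\|_R$ is unchanged. Take almost minimizers of the smaller problem. By Lemma \ref{dec2} we may assume that their scaled gradients are $p$-equi-integrable. Then (\ref{basic}), written for scaled gradients, shows that the difference of the infima tends to zero. This is a contradiction.
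\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{film}]
Proposition \ref{closure} remains true for the functionals $\int_\Om a_h(x;\nabla^{\e_h}u)\,dx$, with limits of the form $2\int_\Sigma a(x_\alpha;\nabla_\alpha u)\,dx_\alpha$. Indeed, its proof uses only coercivity, (\ref{basic}) and Lemma \ref{dec}, and the latter is replaced by Lemma \ref{dec2}.

To prove (i), let $K_i$ be given by $(S)$ for $\delta=1/i$. Since $K_i$ is compact and $W$ does not depend on $z_3$, we may enlarge $K_i$ so that it is invariant under translations in $z_3$, and $W$ remains continuous on $K_i\times\Mb$. The continuous extensions $g_i$ in the proof of Theorem \ref{main}(i) can then be chosen independent of $z_3$. Now \cite[Theorem 1.2]{BB} applies to each $g_i$. Lemma \ref{cont2} and the closure property give (i).

For fixed $\e$, the change of variable $x_3\mapsto\e x_3$ turns $\nabla^\e$ into an ordinary gradient. By Lemma \ref{relax}, we may therefore replace $W$ by $\tilde W$ without changing any $\Gamma$-limit. The proof of Theorem \ref{main}(ii) and (iii) shows that $\tilde W$ satisfies $(S)$ along the relevant sequences for a.e.\ $\tau$. This gives (ii) and (iii).

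Finally, the averages $W_m$ of $W$ over the balls $B(y,r_m)\subset\Rb^6$ are independent of $z_3$ and satisfy $(S)$ at every shift. For every $\tau$ satisfying (\ref{good}), Step 2 of the proof of Theorem \ref{main}(iv) gives
$$\lim_m\ \sup_{\e\le1}\int_\Om\|W-W_m\|_R\big(x,\tau+\Phi_\e(x)\big)\,dx=0\qquad\text{for all }R.$$
By (i), Lemma \ref{cont2} and the closure property, the whole family $\W_\e^\tau$ converges at such a shift. The set where (\ref{good}) fails was estimated in Step 3 of that proof. This gives (iv).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} {\bf 86} (1984), 125--145.

\bibitem{Al} G. Alberti, A Lusin type theorem for gradients, {\it J. Funct. Anal.} {\bf 100} (1991), 110--118.

\bibitem{A} G. Allaire, Homogenization and two-scale convergence, {\it SIAM J. Math. Anal.} {\bf 23} (1992), 1482--1518.

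\bibitem{AB} G. Allaire and M. Briane, Multiscale convergence and reiterated homogenisation, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 126} (1996), 297--342.

\bibitem{ADF} F. Alouges and G. Di Fratta, Cell averaging two-scale convergence: applications to periodic homogenization, arXiv:1607.04872.

\bibitem{BB} J.-F. Babadjian and M. Ba\'{\i}a, Multiscale nonconvex relaxation and application to thin films, {\it Asymptot. Anal.} {\bf 48} (2006), 173--218; arXiv:math/0604567.

\bibitem{Bar} M. Barchiesi, Multiscale homogenization of convex functionals with discontinuous integrand, {\it J. Convex Anal.} {\bf 14} (2007), 205--226; arXiv:math/0506409.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, {\it Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BF} M. Bocea and I. Fonseca, Equi-integrability results for 3D-2D dimension reduction problems, {\it ESAIM Control Optim. Calc. Var.} {\bf 7} (2002), 443--470.

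\bibitem{BMW} A. Bourgeat, A. Mikeli\'c and S. Wright, Stochastic two-scale convergence in the mean and applications, {\it J. Reine Angew. Math.} {\bf 456} (1994), 19--51.

\bibitem{BDL} A. Braides, G. Dal Maso and C. Le Bris, A closure theorem for $\Gamma$-convergence and H-convergence with applications to non-periodic homogenization, arXiv:2402.19031.

\bibitem{BD} A. Braides and A. Defranceschi, {\it Homogenization of Multiple Integrals}, Oxford University Press, 1998.

\bibitem{BL} A. Braides and D. Lukkassen, Reiterated homogenization of integral functionals, {\it Math. Models Methods Appl. Sci.} {\bf 10} (2000), 47--71.

\bibitem{CV} C. Castaing and M. Valadier, {\it Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{Co} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, {\it Amer. J. Math.} {\bf 99} (1977), 1--22.

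\bibitem{Da} B. Dacorogna, {\it Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem{DM} G. Dal Maso, {\it An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{Du} R. M. Dudley, {\it Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, {\it SIAM J. Math. Anal.} {\bf 29} (1998), 736--756.

\bibitem{FZ} I. Fonseca and E. Zappale, Multiscale relaxation of convex functionals, {\it J. Convex Anal.} {\bf 10} (2003), 325--350.

\bibitem{FNZ} J. Fotso Tachago, H. Nnang and E. Zappale, Reiterated periodic homogenization of integral functionals with convex and nonstandard growth integrands, arXiv:1901.07217.

\bibitem{GS} A. Govindan Sheri, $L^2$ estimates for a Nikodym maximal function associated to space curves, arXiv:2210.14857.

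\bibitem{Ke} U. Keich, On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\Rb^2$, {\it Bull. London Math. Soc.} {\bf 31} (1999), 213--221.

\bibitem{MV} N. Meunier and J. Van Schaftingen, Periodic reiterated homogenization for elliptic functions, {\it J. Math. Pures Appl.} {\bf 84} (2005), 1716--1743.

\bibitem{Mu} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, {\it Arch. Rational Mech. Anal.} {\bf 99} (1987), 189--212.

\bibitem{Sa} E. Sawyer, Families of plane curves having translates in a set of measure zero, {\it Mathematika} {\bf 34} (1987), 69--76.

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, Quantitative homogenization of elliptic equations with infinitely many scales, arXiv:2605.02561.

\bibitem{Zh} V. V. Zhikov, On operator estimates in homogenization theory, {\it Dokl. Math.} {\bf 72} (2005), 534--538.

\end{thebibliography}

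\end{document}
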